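# Blocks with the same local structure are functorially equivalent over $\mathbb Z_{(p)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouc and Yılmaz proved that a block with abelian defect group $D$ and Frobenius inertial quotient $E$ is stably functorially equivalent to $D\rtimes E$ in characteristic zero. We show that functorial equivalence in characteristic zero, stable or not, always descends to $\mathbb Z_{(p)}$. Using the recently announced proof of Alperin's weight conjecture, we then show that any two blocks with the same fusion system and Külshammer–Puig classes are functorially equivalent over $\mathbb Z_{(p)}$. In particular this holds for every block with abelian defect group and its Brauer correspondent. For $p=2$, this last statement needs only published results.

## 1. Introduction

### 1.1 Definitions

Let $k$ and $\mathbb F$ be algebraically closed fields of characteristic $p>0$ and $0$ respectively. A block of a finite group $X$ is a primitive central idempotent of $kX$. For a central idempotent $a$ of $kX$, let $l(X,a)$ be the number of simple $kXa$-modules. Let $z(A)$ be the number of projective simple modules of an algebra $A$.

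A $p$-subgroup of $G\times H$ is *diagonal* if both projections are injective on it. A *diagonal bimodule* is a $p$-permutation $(kG,kH)$-bimodule whose indecomposable summands have diagonal vertices. Equivalently, it is a summand of $k\Omega$ for a finite biset $\Omega$ that is free on both sides.

For central idempotents $b\in kG$ and $c\in kH$, let $T(b,c)$ be the split Grothendieck group of diagonal $(kGb,kHc)$-bimodules. We write $T(G,H)$ when $b=1$ and $c=1$. Let $\overline T(b,c)$ be the quotient by the projective bimodules.

For a commutative ring $R$, write $b\sim_Rc$ if there are $\omega\in R\otimes T(b,c)$ and $\sigma\in R\otimes T(c,b)$ with
$$\omega\sigma=[kGb],\qquad \sigma\omega=[kHc].$$
Write $b\sim_R^{\rm st}c$ if this holds with $\overline T$ in place of $T$. These relations are *functorial equivalence* and *stable functorial equivalence* over $R$ ([BY22, Lemma 10.2], [BY24, Lemma 4.3]).

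Let $b$ be a block with maximal Brauer pair $(D,e_D)$, subpairs $(P,e_P)$ and fusion system $\mathcal F$. We recall some standard facts [L18, Chapter 8]. A subgroup $P$ is $\mathcal F$-centric if and only if $e_P$ has defect group $Z(P)$. In that case $kC_G(P)e_P$ has a unique simple module $V_P$. The obstruction to extending $V_P$ to $N_G(P,e_P)$ gives the Külshammer–Puig class
$$\alpha_P\in H^2(\mathrm{Aut}_{\mathcal F}(P),k^\times)=H^2(\mathrm{Out}_{\mathcal F}(P),k^\times).$$
The two groups are identified by inflation, since $k^\times$ is uniquely $p$-divisible. We choose the sign so that, for $PC_G(P)\le N\le N_G(P,e_P)$,
$$k[N/P]\bar e_P\cong \mathrm{End}_k(V_P)\otimes k_{\alpha_P}[N/PC_G(P)].\tag{1}$$

We call $(D,\mathcal F,(\alpha_P))$ the *local structure* of $b$. An isomorphism of local structures is an isomorphism of defect groups preserving the fusion systems and all these classes.

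### 1.2 Previous results

Suppose that $D\neq1$ is abelian and that the inertial quotient $E=\mathrm{Aut}_{\mathcal F}(D)$ acts freely on $D\setminus\{1\}$. Bouc and Yılmaz [BY24, Theorem 1.3] proved that $b$ is then stably functorially equivalent over $\mathbb F$ to $k[D\rtimes E]$. The closest further results that I know are the following.

* Huang [Hu] obtains (stable) functorial equivalences over $\mathbb F$ from Morita (stable) equivalences with endopermutation source. Yılmaz [Y2] obtains functorial equivalences over $\mathbb F$ from isotypies.
* Yılmaz [Y1] shows that the fusion system determines the class over $\mathbb F$ when $D$ is cyclic or has order $4$ or $8$.
* Hu, Zhang and Zhou [HZZ] construct stable equivalences for hyperfocal subalgebras under a hyperfocal version of the Frobenius hypothesis.
* Bouc and Yılmaz [BY26] classify the simple diagonal $p$-permutation functors in characteristic $p$.
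* Boltje, Bouc and Yılmaz [BBY] show that Alperin's weight conjecture is equivalent to an alternating sum identity between block functors over $\mathbb F$.

A proof of Alperin's weight conjecture has recently been announced. Put
$$w(X,a)=\sum_S z\big(k[N_X(S)/S]\,\overline{\mathrm{Br}_S(a)}\big),$$
where $S$ runs over the conjugacy classes of $p$-subgroups of $X$.

**Theorem W** (OpenAI [O]). *For every finite group $X$ and every block $a$ of $kX$, one has $l(X,a)=w(X,a)$.*

This is a numerical statement, with no equivariance. The source [O] is a preprint whose proof I have not checked. **The results marked (W) use it as a black box. The other results do not use it.**

### 1.3 New results

**Theorem A.** *Let $b,c$ be central idempotents. Let $R$ be a nonzero commutative $\mathbb Z_{(p)}$-algebra, for instance $\mathbb F$ or $k$. Then $b\sim_Rc$ if and only if $b\sim_{\mathbb Z_{(p)}}c$. The same holds for stable functorial equivalence.*

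**Theorem B (W).** *Blocks with isomorphic local structures are functorially equivalent over $\mathbb Z_{(p)}$. In particular, this holds for:*

1. *any block with abelian defect group and its Brauer correspondent;*
2. *a block as in [BY24, Theorem 1.3] and $k[D\rtimes E]$;*
3. *the principal blocks of two groups with isomorphic $p$-fusion systems.*

Thus the theorem of Bouc and Yılmaz extends to all blocks, the word "stable" can be deleted, and $\mathbb F$ can be replaced by $\mathbb Z_{(p)}$.

For abelian defect groups there is also a complete invariant. For commuting $s,t\in E$, put
$$\langle s,t\rangle=\alpha_D(s,t)/\alpha_D(t,s).$$
This root of unity is independent of the choice of cocycle. We view it in $\mathbb C$ through a fixed embedding of the roots of unity of $k$. Let $D_{s,t}$ be $D$ regarded as a $\mathbb Z[x^{\pm1},y^{\pm1}]$-module, with $x,y$ acting as $s,t$. Define
$$\Theta(b)=\frac1{|E|}\sum_{s,t\in E,\ st=ts}\langle s,t\rangle\,[D_{s,t}].$$
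This lies in the complex vector space whose basis is the set of isomorphism classes of finite modules.

**Theorem C (W).** *Let $b,c$ be blocks.*

1. *If $b\sim_{\mathbb F}^{\rm st}c$, then $b\sim_{\mathbb Z_{(p)}}c$.*
2. *If $b$ and $c$ have abelian defect groups, then $b\sim_{\mathbb Z_{(p)}}c$ if and only if $\Theta(b)=\Theta(c)$.*

The next theorem is independent of [O]. Its last part already contains [BY24, Theorem 1.3], where the blocks $e_P$ with $P\ne1$ are nilpotent.

**Theorem D.** *Let $b$ be a block of $kG$ with abelian defect group $D$ and Brauer correspondent $c$.*

1. *If $p=2$, or if $p=3$ and $G$ has abelian Sylow $3$-subgroups, then $b\sim_{\mathbb Z_{(p)}}c$.*
2. *For any $p$, if $D$ is a Sylow subgroup, then the sum of all blocks of $kG$ of maximal defect is functorially equivalent over $\mathbb Z_{(p)}$ to $kN_G(D)$.*
3. *For any $p$, if $kC_G(P)e_P$ is inertial for all $1\neq P\le D$, then $b\sim^{\rm st}_{\mathbb Z_{(p)}}c$.*

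Here *inertial* means Morita equivalent to the Brauer correspondent by a bimodule with endopermutation source.

Coefficients in $\mathbb Z_{(p)}$ give access to $p$-torsion invariants.

**Corollary E.** *Let $\mathcal O$ be $k$ or a complete discrete valuation ring with residue field $k$. If $b\sim_{\mathbb F}c$, then $HH^n(\mathcal OGb)\cong HH^n(\mathcal OHc)$ as $\mathcal O$-modules for all $n\ge0$.*

So every $2$-block with abelian defect group has the same Hochschild cohomology groups as its Brauer correspondent, as Broué's conjecture predicts. With Theorem W this holds for all $p$. For comparison, the nonvanishing of $HH^1$ for nontrivial abelian defect groups was proved only recently [An].

We do not claim derived equivalences or equivalences over $\mathbb Z$. Section 7 shows that Theorem A is false with $\mathbb Z$ in place of $\mathbb Z_{(p)}$.

## 2. Change of coefficients

In this section $R=\mathbb Z_p$. Consider the category of finite groups with $\mathrm{Hom}(H,G)=RT(G,H)$. Let $\mathcal C$ be obtained from it by adjoining finite direct sums and splitting idempotents. Its morphism modules are finitely generated over $R$, so the Krull–Schmidt theorem holds in $\mathcal C$.

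Let $I_n$ be the ideal of morphisms that factor through a direct sum of groups of order less than $n$. Then $I_1=0$, and $I_2$ is spanned by the projective bimodules [BY24, Lemma 3.1].

Call a group *reduced* if it has the form $L\rtimes C$, where $L$ is a $p$-group and $C$ is a cyclic $p'$-group acting faithfully. A reduced group has no nontrivial normal $p'$-subgroup.

Lemmas 2.1–2.3 are a version of the description of essential algebras in [BY20, BY26]. We include proofs.

**Lemma 2.1.** *The module $RT(G,H)$ is spanned by the classes of $\mathrm{Ind}_Y^{G\times H}k_\lambda$, where $Y=Q\rtimes C$, the $p$-group $Q$ is diagonal, $C$ is a cyclic $p'$-group, and $\lambda\in\mathrm{Hom}(Y,k^\times)$.*

*Proof.* Let $M$ be an indecomposable diagonal bimodule with vertex $Q$, and put $N=N_{G\times H}(Q)$. Its Green correspondent $M'$ is a projective $k[N/Q]$-module. The module $\mathrm{Ind}_N^{G\times H}M'$ is the sum of $M$ and diagonal bimodules with smaller vertices. By induction on $|Q|$, it suffices to write $[M']$ as an $R$-combination of modules induced from cyclic $p'$-subgroups of $N/Q$.

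By Brauer's induction theorem and the projection formula, $[M']$ is an integral combination of modules induced from projective modules of nilpotent subgroups. A projective module of a nilpotent group is induced from its Hall $p'$-subgroup $K$. Now apply Artin's induction theorem to $K$. Its denominator $|K|$ is a unit of $R$. ∎

Let $J(G,H)$ be the span of the bimodules $kG\otimes_{kG'}M$, with $G'<G$ and $M$ diagonal. These morphisms lie in $I_{|G|}$, and $J$ is closed under composition on the right. A generator from Lemma 2.1 lies in $J(G,H)$ unless $Y$ projects onto $G$.

**Lemma 2.2.** *Let $U$ be an indecomposable object of $\mathcal C$. Let $G$ be a group of least order having $U$ as a summand, and put $n(U)=|G|$. Then $1_U\notin I_{n(U)}$, and $G$ is reduced.*

*Proof.* The first claim follows from Krull–Schmidt. It implies $1_G\notin I_{|G|}$. So some $Y$ as in Lemma 2.1 projects onto $G$. Hence $G=L\rtimes C$ with $L$ a $p$-group and $C$ a cyclic $p'$-group.

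The subgroup $Z=C_C(L)$ is central. Let $\mu:Z\to k^\times$ be a character with idempotent $e_\mu$, and extend it to a linear character $\tilde\mu$ of $G$. The map $g\mapsto\tilde\mu(g)gZ$ induces an isomorphism $kGe_\mu\cong k[G/Z]$. The two mutually inverse bimodules that it defines are diagonal, because $\tilde\mu$ is trivial on $L$. Thus $G$ is isomorphic in $\mathcal C$ to a sum of $|Z|$ copies of $G/Z$. Minimality forces $Z=1$. ∎

**Lemma 2.3.** *Let $B$ be a reduced group of order $n$.*

1. *If $|H|\le n$ and $H\not\cong B$, then $RT(B,H)=J(B,H)\subseteq I_n$.*
2. *The algebra $\mathcal E(B)=\mathrm{End}_{\mathcal C/I_n}(B)$ is a direct factor of the group algebra $R\Gamma$ of a finite group $\Gamma$.*

*Proof.* Suppose $|H|\le n$, and let $Y\le B\times H$ be as in Lemma 2.1, projecting onto $B$. Then $Y\cap(B\times1)$ is a normal $p'$-subgroup of $B\times 1$, so it is trivial. Hence $n\le|Y|\le|H|\le n$, and $Y$ is the graph of an isomorphism. This proves (1). It follows from (1) that $I_n(B,B)=J(B,B)$.

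Write $B=L\rtimes C$, and put
$$\hat B=\mathrm{Hom}(B,k^\times),\qquad \Gamma=\hat B\rtimes\mathrm{Out}(B).$$
For $\beta\in\mathrm{Aut}(B)$ and $\lambda\in\hat B$, let
$$\Delta_\beta=\{(x,\beta^{-1}x):x\in B\},\qquad M_{\lambda,\beta}=\mathrm{Ind}_{\Delta_\beta}^{B\times B}k_\lambda,$$
where $\lambda$ is evaluated on the first coordinate. Up to isomorphism, $M_{\lambda,\beta}$ depends only on $\lambda$ and the outer class of $\beta$. These bimodules are twists of $kB$ by algebra automorphisms, and
$$M_{\lambda,\beta}\otimes_{kB}M_{\lambda',\beta'}\cong M_{\lambda(\lambda'\circ\beta^{-1}),\,\beta\beta'}.$$
We obtain an algebra homomorphism $\pi:R\Gamma\to\mathcal E(B)$. It is surjective by the first paragraph.

Consider the central idempotent
$$\varepsilon=\prod_{q}\Big(1-\frac1q\sum_{\lambda^q=1}\lambda\Big)\in R\Gamma,$$
where $q$ runs over the prime divisors of $|C|$. Brauer characters identify $R\hat B$ with a ring of $\overline{\mathbb Q}_p$-valued functions on $C$. Under this identification, $\varepsilon$ is the characteristic function of the set of generators of $C$.

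Let $B_q$ be the subgroup of index $q$ containing $L$. Then
$$\bigoplus_{\lambda^q=1}M_{\lambda,1}\cong kB\otimes_{kB_q}kB,$$
which lies in $J(B,B)$. Hence $\pi(\varepsilon)=1$.

It remains to show that $\varepsilon\ker\pi=0$. Fix $\beta$ and a generator $u$ of $C$. Let $\tau(M)$ be the Brauer character of the Brauer quotient $M(O_p(\Delta_\beta))$, evaluated at $(u,\beta^{-1}u)$. This element and $O_p(\Delta_\beta)$ generate $\Delta_\beta$. So for a module induced from a subgroup $Y$, only the cosets of $Y$ fixed by $\Delta_\beta$ contribute to $\tau$. Therefore $\tau$ vanishes on $J(B,B)$, and
$$\tau(M_{\lambda,\beta'})=\begin{cases}|Z(B)|\,\lambda(u)&\text{if }\beta'=\beta\text{ in }\mathrm{Out}(B),\\0&\text{otherwise.}\end{cases}$$

Suppose $\sum_\beta f_\beta\beta\in\ker\pi$, with $f_\beta\in R\hat B$. The formula shows that each $f_\beta$ vanishes on all generators of $C$. Thus $\varepsilon f_\beta=0$, and $\mathcal E(B)\cong\varepsilon R\Gamma$. ∎

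**Proposition 2.4.** *Let $j\in\{1,2\}$. If two objects $X,X'$ of $\mathcal C$ become isomorphic in $\mathbb Q_p\otimes(\mathcal C/I_j)$, then they are isomorphic in $\mathcal C/I_j$.*

*Proof.* Discard the indecomposable summands $U$ with $n(U)<j$, since they are zero in $\mathcal C/I_j$. Write $X=W\oplus X_0$ and $X'=W\oplus X_0'$, where $X_0$ and $X_0'$ have no common indecomposable summand.

Suppose $X_0\oplus X_0'\neq0$. Choose an indecomposable summand $U$ of it with $n=n(U)$ maximal. We may assume that $U$ is a summand of $X_0$. By Lemma 2.2, $U$ is a summand of a reduced group $B$ of order $n$. Consider the functor
$$\Phi=\mathrm{Hom}_{\mathcal C/I_n}(-,B),$$
with values in $\mathcal E(B)$-modules.

Let $V$ be an indecomposable summand of $X_0\oplus X_0'$. It is a summand of a group of order at most $n$. If $V$ is not a summand of $B$, then $\Phi(V)=0$ by Lemma 2.3(1). Otherwise $V$ is the image of a primitive idempotent $i\in\mathrm{End}_{\mathcal C}(B)$, and $\Phi(V)=\mathcal E(B)\bar i$ is projective. If this module is nonzero, it has the same simple top as $\mathrm{End}_{\mathcal C}(B)i$, and so it determines $V$. Also $\Phi(U)\ne0$, since $1_U\notin I_n$.

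By Lemma 2.3(2), $\Phi(X_0)$ and $\Phi(X_0')$ are therefore projective $\mathbb Z_p\Gamma$-modules. They are not isomorphic, because $\Phi(U)$ is a summand of only the first.

On the other hand, $n\ge j$, so the hypothesis gives $\mathbb Q_p\Phi(X)\cong\mathbb Q_p\Phi(X')$. Cancelling $\mathbb Q_p\Phi(W)$ gives $\mathbb Q_p\Phi(X_0)\cong\mathbb Q_p\Phi(X_0')$. This contradicts Swan's theorem that finitely generated projective $\mathbb Z_p\Gamma$-modules are determined by their characters [Se, §16.1]. ∎

**Proof of Theorem A.** Form the ring
$$\Lambda=\begin{pmatrix}T(b,b)&T(b,c)\\T(c,b)&T(c,c)\end{pmatrix},$$
using $\overline T$ in the stable case. It is free of finite rank over $\mathbb Z$. Let $e,f$ be its two diagonal idempotents. Equivalence over a ring $R'$ means that $R'\Lambda e\cong R'\Lambda f$ as $R'\Lambda$-modules. This is preserved by extension of scalars, which proves one implication.

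Conversely, suppose the isomorphism exists over a nonzero $\mathbb Z_{(p)}$-algebra. Then it exists over a residue field of that algebra. By the Noether–Deuring theorem it exists over $\mathbb Q$ or over the prime field $\mathbb F_p$. In the first case Proposition 2.4 gives it over $\mathbb Z_p$. So in both cases it exists over $\mathbb F_p$.

By projectivity it lifts to a homomorphism $\mathbb Z_{(p)}\Lambda e\to\mathbb Z_{(p)}\Lambda f$. This is a map of finite free $\mathbb Z_{(p)}$-modules that is invertible modulo $p$, so it is an isomorphism. ∎

**Proof of Corollary E.** Diagonal bimodules lift uniquely to $p$-permutation bimodules over $\mathcal O$, compatibly with sums and tensor products. The lifts are projective on both sides.

With the standard symmetrising forms, such a bimodule $M$ defines an $\mathcal O$-linear transfer
$$t_M:HH^n(\mathcal OHc)\to HH^n(\mathcal OGb).$$
One has $t_{M\oplus M'}=t_M+t_{M'}$ and $t_{M\otimes N}=t_Mt_N$, and the regular bimodule gives the identity [L99, §2]. Since $\mathcal O$ is a $\mathbb Z_{(p)}$-algebra, the transfer extends linearly to $\mathbb Z_{(p)}T(b,c)$. The mutually inverse elements supplied by Theorem A then give mutually inverse maps. ∎

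## 3. Counting bimodules: proof of Theorem B

The proof in [BY24] compares the multiplicities of the simple functors one by one. This requires knowing how automorphisms act on the simple modules of centralisers. We avoid that by computing a sum of squares, and by applying the weight conjecture inside $G\times H$.

Let $r(b,c)$ and $\bar r(b,c)$ be the ranks of $T(b,c)$ and $\overline T(b,c)$.

**Lemma 3.1.** *For central idempotents $b,c$, one has $b\sim_{\mathbb Z_{(p)}}c$ if and only if*
$$r(b,b)-2r(b,c)+r(c,c)=0.$$
*The same holds for stable equivalence, with $\bar r$ in place of $r$.*

*Proof.* The category of diagonal $p$-permutation functors over $\mathbb F$ is semisimple [BY22, Corollary 6.15]. So is its stable version [BY24, Theorem 1.1].

Put $F_b=\mathbb FT(-,b)$. By Yoneda's lemma, $\dim\mathrm{Hom}(F_b,F_c)=r(b,c)$. In particular $F_b$ has finite length, and its simple summands have endomorphism ring $\mathbb F$. Let $m_S(b)$ be the multiplicity of a simple functor $S$ in $F_b$. Then
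$$r(b,b)-2r(b,c)+r(c,c)=\sum_S\big(m_S(b)-m_S(c)\big)^2.$$
This vanishes exactly when $b\sim_{\mathbb F}c$. Now apply Theorem A. The stable case is identical. ∎

Put $X=G\times H$ and $a=b\otimes c^\circ$, where $c^\circ$ is the image of $c$ under $h\mapsto h^{-1}$. Write $a_Q=\mathrm{Br}_Q(a)$.

By [Br], the map $M\mapsto M(Q)$ is a bijection from the indecomposable $p$-permutation $kX$-modules with vertex $Q$ to the indecomposable projective $k[N_X(Q)/Q]$-modules. Moreover $(aM)(Q)=a_QM(Q)$. Hence
$$r(b,c)=\sum_Q l(N_X(Q),a_Q),\tag{2}$$
where $Q$ runs over the conjugacy classes of diagonal $p$-subgroups of $X$. Define
$$\rho(b,c)=\sum_Q w(N_X(Q),a_Q).\tag{3}$$
Omitting $Q=1$ from (2) gives $\bar r(b,c)$. Let $\bar\rho(b,c)$ be obtained by omitting $Q=1$ from (3).

**Proposition 3.2.** *For blocks $b$ and $c$, the numbers $\rho(b,c)$ and $\bar\rho(b,c)$ depend only on the isomorphism types of the local structures of $b$ and $c$.*

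*Proof.* Write these local structures as $(D,\mathcal F,\alpha)$ and $(D',\mathcal F',\alpha')$. Denote the subpairs by $(P,e_P)$ and $(P',e'_{P'})$.

*Step 1: the local structure $(D\times D',\mathcal G,\gamma)$ of $a$.* Use the maximal pair $(D\times D',e_D\otimes e'^{\,\circ}_{D'})$. Let $S\le D\times D'$ have projections $S_1$ and $S_2$.

Every group between $S$ and $S_1\times S_2$ has centraliser $C_G(S_1)\times C_H(S_2)$. Descending a subnormal chain from $S_1\times S_2$ shows that the subpair at $S$ has block $e_{S_1}\otimes e'^{\,\circ}_{S_2}$. So the $\mathcal G$-morphisms on $S$ are exactly the restrictions of the maps $\varphi_1\times\varphi_2$, where $\varphi_1$ is an $\mathcal F$-morphism on $S_1$ and $\varphi_2$ is an $\mathcal F'$-morphism on $S_2$.

Suppose $S$ is $\mathcal G$-centric. Its block has defect group $Z(S)\le Z(S_1)\times Z(S_2)$. The latter group is central in $C_X(S)$, so equality holds. Thus $S_1$ and $S_2$ are centric. The simple module at $S$ is $V_{S_1}\otimes (V'_{S_2})^*$. Consequently $\gamma_S$ is the restriction of $\alpha_{S_1}\times(\alpha'_{S_2})^{-1}$ to
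$$\mathrm{Aut}_{\mathcal G}(S)\le\mathrm{Aut}_{\mathcal F}(S_1)\times\mathrm{Aut}_{\mathcal F'}(S_2).$$
So $\mathcal G$ and $\gamma$ are determined by the two given local structures.

*Step 2: counting weights.* We adapt the usual count of weights by Külshammer–Puig classes [L18, Theorem 8.14.4].

Let $N=N_X(Q)$. A $p$-subgroup $S\le N$ contributes to $w(N,a_Q)$ only if $O_p(N_N(S)/S)=1$, and this forces $Q\le S$. Then $C_X(S)\le N$ and $\mathrm{Br}_S(a_Q)=a_S$. Decomposing $a_S$ into orbits of blocks $f$ of $kC_X(S)$ gives
$$\rho(b,c)=\sum_{(Q,S,f)}z\Big(k\big[(N_X(S,f)\cap N_X(Q))/S\big]\bar f\Big).$$
The sum is over the $X$-classes of triples in which $(S,f)$ is an $a$-Brauer pair and $Q\trianglelefteq S$ is diagonal.

A projective simple module restricts to a projective semisimple module of the normal subgroup $SC_X(S)/S\cong C_X(S)/Z(S)$. So a term vanishes unless $f$ has defect group $Z(S)$. Conjugating $(S,f)$ into the maximal pair and applying (1), we get
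$$\rho(b,c)=\sum_S\ \sum_Q z\big(k_{\gamma_S}[\mathrm{Out}_{\mathcal G}(S)_Q]\big).\tag{4}$$
Here $S$ runs over the $\mathcal G$-classes of centric subgroups. The subgroup $Q$ runs over the $\mathrm{Out}_{\mathcal G}(S)$-orbits of diagonal normal subgroups of $S$, and the subscript $Q$ denotes its stabiliser. For $\bar\rho$, omit $Q=1$.

By Step 1, the right side of (4) depends only on the two local structures. ∎

**Proof of Theorem B.** If the local structures are isomorphic, Proposition 3.2 gives
$$\rho(b,b)=\rho(b,c)=\rho(c,c).$$
Theorem W gives $r=\rho$. So Lemma 3.1 applies.

It remains to check the three special cases.

(1) Let $D$ be abelian. The block and its Brauer correspondent share the maximal pair $(D,e_D)$ and its normaliser. Both fusion systems equal $\mathcal F_D(D\rtimes E)$, and $D$ is the only centric subgroup. So the local structures agree.

(2) If $E$ acts freely on $D\setminus\{1\}$, its Sylow subgroups are cyclic or generalised quaternion. Hence $H^2(E,k^\times)=1$, and the local structure is that of the block $k[D\rtimes E]$.

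(3) The fusion system of a principal block is that of the group. Every $V_P$ is the trivial module, so every $\alpha_P$ is trivial. ∎

## 4. Proof of Theorem D

We use Lemma 3.1, Proposition 3.2, and the fact just shown that $b$ and $c$ have the same local structure. None of these depends on Theorem W. For a block with abelian defect group, $w$ is the number of simple modules of its Brauer correspondent [Al].

**Part (2).** For a group $G$ with abelian Sylow $p$-subgroup $D$, let $b_G$ be the sum of its blocks of maximal defect. If a block has abelian defect groups, the block in each of its Brauer pairs has the same defect. Hence, for every $p$-subgroup $Q$,
$$\mathrm{Br}_Q(b_G)=b_{C_G(Q)}=b_{N_G(Q)}.\tag{5}$$

Put $H=N_G(D)$, so that $b_H=1$. We first show, by the standard induction (cf. [KR]), that
$$l(G,b_G)=l(H,1)=w(G,b_G).\tag{6}$$
The second equality follows from Brauer's first main theorem.

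By the McKay conjecture, proved in [CS], $G$ and $H$ have equally many irreducible characters of $p'$-degree. By [KM], all irreducible characters in a block with abelian defect group have height zero. Hence $|\mathrm{Irr}(G,b_G)|=|\mathrm{Irr}(H)|$.

Brauer's formula for the number of characters, Burnside's fusion theorem and (5) turn this equality into
$$\sum_x l(C_G(x),b_{C_G(x)})=\sum_x l(C_H(x),1),$$
where $x$ runs over the $H$-classes in $D$. Since $C_H(x)=N_{C_G(x)}(D)$, the terms with $x\notin Z(G)$ agree by induction on $|G|$. The remaining terms give
$$|D\cap Z(G)|\,\big(l(G,b_G)-l(H,1)\big)=0.$$
This proves (6).

Now let $G_1,G_2\in\{G,H\}$ and $X=G_1\times G_2$. Apply (5) to $X$ and (6) to each $N_X(Q)$. Comparing (2) and (3) gives
$$r(b_{G_1},b_{G_2})=\rho(b_{G_1},b_{G_2}).$$
The function $\rho$ is additive in both idempotents. Brauer correspondence matches the blocks in $b_G$ with the blocks of $H$ and preserves local structures. So all these ranks are equal, and Lemma 3.1 applies.

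**Part (1).** It suffices to prove $l=w$ for the blocks occurring in (2), for each of the pairs $(b,b)$, $(b,c)$, $(c,c)$. A defect group $S$ of such a block contains $Q$ and satisfies $a_S\ne0$. So it is conjugate into $D\times D$ and is abelian.

Let $p=2$. Ruhstorfer [Ru] proved the Alperin–McKay conjecture for $2$-blocks with abelian defect groups. Together with [KM], this says that such a block has as many irreducible characters as its Brauer correspondent. The induction above, applied to the subsections $(x,e_{\langle x\rangle})$ of a single block, gives the known consequence $l=w$.

Let $p=3$. The groups $N_X(Q)$ then have abelian Sylow $3$-subgroups, and $l=w$ holds for all $3$-blocks of such groups [FLZ].

**Part (3).** The hypothesis also holds for $c$, because the blocks in its Brauer pairs have normal defect group $D$. Consider any of the three pairs, and let $Q\neq1$ be diagonal.

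A block of $N_X(Q)$ in $a_Q$ is the Fong–Reynolds correspondent of $kN_X(Q,e)e$ for some $a$-Brauer pair $(Q,e)$. This correspondence preserves $l$ and $w$.

Both projections of $Q$ are nontrivial. So $kC_X(Q)e$ is the tensor product of an inertial block and the opposite of an inertial block, and is itself inertial. Since $D\times D$ is abelian, $N_X(Q,e)/C_X(Q)$ is a $p'$-group. A block covering an inertial block of a normal subgroup of $p'$-index is inertial [Zh].

Thus $kN_X(Q,e)e$ is inertial with abelian defect group, and so satisfies $l=w$. Hence $\bar r=\bar\rho$ for all three pairs, and Lemma 3.1 applies. ∎

## 5. Proof of Theorem C(1)

Fix a $p$-group $L\ne1$ and a subgroup $A\le\mathrm{Aut}(L)$. The group $G\times A$ acts on the injective homomorphisms $\phi:L\to G$ by $(g,\theta)\phi=i_g\phi\theta^{-1}$, where $i_g$ is conjugation by $g$. The stabiliser of $\phi$ projects isomorphically onto
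$$G_\phi=\{g\in N_G(\phi L):\phi^{-1}i_g\phi\in A\}.$$

**Lemma 5.1.** *The number $\sum_\phi l(G_\phi,\mathrm{Br}_{\phi L}(b))$, summed over orbit representatives, is invariant under stable functorial equivalence over $\mathbb F$.*

*Proof.* Let $\mathcal V(G)$ be the category of finite-dimensional $k[G\times A]$-modules with a compatible grading $V=\bigoplus_\phi V_\phi$. It is equivalent to the product, over orbit representatives, of the categories of $kG_\phi$-modules.

Let $M$ be a diagonal $(kG,kH)$-bimodule. For injections $\phi:L\to G$ and $\psi:L\to H$, let $M(\phi,\psi)$ be the Brauer quotient of $M$ at $\{(\phi x,\psi x):x\in L\}$. For $V\in\mathcal V(H)$, define $M*V\in\mathcal V(G)$ by taking $H$-coinvariants:
$$(M*V)_\phi=\Big(\bigoplus_\psi M(\phi,\psi)\otimes_kV_\psi\Big)_H.$$
Here $(g,h,\theta)\in G\times H\times A$ acts by
$$\bar m\otimes v\longmapsto\overline{gmh^{-1}}\otimes(h,\theta)v,$$
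moving the index $(\phi,\psi)$ to $(i_g\phi\theta^{-1},i_h\psi\theta^{-1})$.

The module $M(\phi,\psi)$ is projective over $kC_H(\psi L)$, as one sees for $M=k\Omega$. The group $C_H(\psi L)$ is the stabiliser of $\psi$ in $H$. Hence $M*-$ is exact.

For a second diagonal bimodule $N$, there is a natural equivariant map
$$\Big(\bigoplus_\psi M(\phi,\psi)\otimes N(\psi,\chi)\Big)_H\longrightarrow(M\otimes_{kH}N)(\phi,\chi),\qquad \bar m\otimes\bar n\mapsto\overline{m\otimes n}.$$
It is an isomorphism (cf. [BP]). By naturality it suffices to check this for $M=k\Omega$ and $N=k\Omega'$, with both bisets free on both sides.

A point $[\omega,\omega']\in\Omega\times_H\Omega'$ is fixed by all $(\phi x,\chi x)$ exactly when there are elements $\psi(x)\in H$ with
$$\phi(x)\omega=\omega\psi(x),\qquad \psi(x)\omega'=\omega'\chi(x).$$
By freeness, $\psi$ is determined by $\omega$ and is an injective homomorphism. So the map is a bijection on the natural bases. It follows that $M*(N*V)\cong(M\otimes_{kH}N)*V$.

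Finally, $kG(\phi,\psi)$ has basis $\{g:\phi=i_g\psi\}$, and $g\otimes v\mapsto gv$ identifies $kG*V$ with $V$. Multiplication by $b$ on $kG$ induces multiplication by $\mathrm{Br}_{\phi L}(b)$ on $V_\phi$.

Thus the Grothendieck groups $G_0(\mathcal V(G))$ form a diagonal $p$-permutation functor over $\mathbb Z$. It vanishes at the trivial group, so projective bimodules act as zero. The number in the lemma is the rank of the image of $[kGb]$. It is therefore a stable invariant. ∎

For a chain $\sigma=(1=P_0<\dots<P_n)$ of $p$-subgroups of $G$, write $|\sigma|=n$ and $b_\sigma=\mathrm{Br}_{P_n}(b)$. Let $G_\sigma$ be the stabiliser of $\sigma$.

Take $A$ to be the stabiliser of a chain $1=L_0<\dots<L_n=L$. The orbits of injections $\phi$ then correspond to the $G$-classes of chains $\sigma$ isomorphic to this chain, and $G_\phi=G_\sigma$. Summing Lemma 5.1 over isomorphism types of chains shows that
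$$\kappa(b)=\sum_{\sigma/G,\ |\sigma|\ge1}(-1)^{|\sigma|+1}\,l(G_\sigma,b_\sigma)$$
is a stable invariant. By Knörr and Robinson [KR, Theorem 3.8], Theorem W implies that $\kappa(b)=l(G,b)$ for every block of positive defect.

Now let $b\sim_{\mathbb F}^{\rm st}c$. By [BY24, Theorem 1.2], the two blocks have isomorphic defect groups, and $b\sim_{\mathbb F}c$ provided that $l(G,b)=l(H,c)$. In positive defect this equality follows from $\kappa(b)=\kappa(c)$. In defect zero both sides are $1$. Theorem A completes the proof. ∎

## 6. Proof of Theorem C(2)

Let $Y$ be a $p'$-group and $\gamma\in H^2(Y,k^\times)$. The number of simple $k_\gamma Y$-modules is the number of $\gamma$-regular classes. The map $t\mapsto\langle s,t\rangle_\gamma$ is a character of $C_Y(s)$, and it is trivial exactly when $s$ is $\gamma$-regular. Hence
$$z(k_\gamma Y)=\frac1{|Y|}\sum_{st=ts}\langle s,t\rangle_\gamma.\tag{7}$$

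Let $b,c$ have abelian defect groups $D,D'$ and inertial quotients $E,E'$. Only $S=D\times D'$ occurs in (4). Substituting (7), and using Theorem W, gives
$$r(b,c)=\frac1{|E||E'|}\sum_{st=ts}\ \sum_{s't'=t's'}\langle s,t\rangle\,\overline{\langle s',t'\rangle}\ d(D_{s,t},D'_{s',t'}).$$
Here $d(M,M')$ is the number of submodules of $M\oplus M'$ on which both projections are injective. Extending $d$ to a Hermitian form, we get $r(b,c)=d(\Theta(b),\Theta(c))$.

Let $i(U,M)$ be the number of injective module homomorphisms $U\to M$. Counting submodules by isomorphism type gives
$$d(M,M')=\sum_{[U]}\frac{i(U,M)\,i(U,M')}{|\mathrm{Aut}(U)|}.$$
This form is positive definite. Indeed, let $\sum x_M[M]\ne0$, and choose $U$ of maximal order in its support. Then
$$\sum_M x_M\,i(U,M)=x_U|\mathrm{Aut}(U)|\ne0.$$

The expression in Lemma 3.1 is therefore the squared norm of $\Theta(b)-\Theta(c)$. The result follows. ∎

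## 7. Sharpness

**The weight conjecture is necessary.** Even the stable form of Theorem B(1) over $\mathbb F$ implies the weight conjecture for all blocks with abelian defect groups.

To see this, apply it to $b$ and to the block $b\otimes1$ of $G\times C_p$. Stable equivalence preserves $|\mathrm{Irr}|-l$ [BY24, Theorem 1.2]. So both $|\mathrm{Irr}|-l$ and $p|\mathrm{Irr}|-l$ agree for $b$ and its Brauer correspondent. Hence so does $l$.

**Theorem A fails over $\mathbb Z$.** Let $\ell\ne p$ be an odd prime. Start with the free group of class $2$ and exponent $\ell$ on $x_0,x_1,x_2,x_3$. Let $E$ be the quotient in which $x_1,x_2,x_3$ commute, and let $E'$ be the quotient in which $x_0$ is central. Both groups have order $\ell^7$. Their centres have orders $\ell^3$ and $\ell^4$, so $E\not\cong E'$.

Write elements of the abelianisations as $(v_0,v)\in\mathbb F_\ell\oplus\mathbb F_\ell^3$. Elements with images $(v_0,v)$ and $(w_0,w)$ commute in $E$ when $v_0w=w_0v$. They commute in $E'$ when $v\wedge w=0$. Each condition has $\ell^6+\ell^5-\ell^3$ solutions.

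So $E$ and $E'$ have equally many commuting pairs. As both have exponent $\ell$ and the same order, they admit equally many homomorphisms from $\mathbb Z^2$ with any prescribed kernel.

Let both groups act on $D=\mathbb F_p^{\ell^7}$ by the regular representation. The module $D_{s,t}$ depends only on the kernel of the homomorphism from $\mathbb Z^2$ defined by $(s,t)$. Hence the blocks $k[D\rtimes E]$ and $k[D\rtimes E']$ have the same invariant $\Theta$. By Section 6 they are functorially equivalent over $\mathbb Z_{(p)}$. Theorem W is not needed here, since all groups in (2) have normal Sylow $p$-subgroups.

Now take $L=D$ and $A=1$ in Section 5. The group $\mathrm{Aut}(D)$ acts on the functor $G_0(\mathcal V(-))$ by regrading. The values of this functor at our two groups are the permutation modules on the cosets of $E$ and of $E'$ in $\mathrm{Aut}(D)$.

A stable functorial equivalence over $\mathbb F_\ell$ would make these modules isomorphic modulo $\ell$. Taking Brauer quotients at the $\ell$-group $E$ would then show that $E$ is conjugate to $E'$, which is false. So the two blocks are not even stably functorially equivalent over $\mathbb F_\ell$, and hence not over $\mathbb Z$.
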